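\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in, centering]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Sobolev smoothing for bilinear maximal operators by chaining]{A chaining proof of Sobolev smoothing for bilinear maximal operators with fractal dilation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a bilinear multiplier of limited decay and a set of dilations $E\subset[1,2]$, Borges, Foster and Ou proved that the associated maximal operator maps $H^{-s_1}\times H^{-s_2}$ to $L^2$, in a range determined by the decay and by the upper Minkowski dimension of $E$. We give a short proof of their theorem, in its full range, that uses no frequency decomposition. Young's inequality shows that the operator is H\"older continuous in the dilation parameter, and the binary expansion of that parameter turns this into the maximal estimate. The method also gives an elementary proof of the recent improvement for triangle averages due to Iosevich, Palsson and Pham. An example shows that the range in the main theorem is optimal up to the endpoint.
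\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $d\geq1$. A bounded measurable symbol $m$ on $\R^d\times\R^d$ acts on pairs of Schwartz functions by
\[
T_m(f,g)(x)=\iint m(\xi,\eta)\hat f(\xi)\hat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
\]
Write $m_t(\xi,\eta)=m(t\xi,t\eta)$. For a nonempty set $E\subset[1,2]$, this note concerns the maximal operator
\[
\mathcal A_{m,E}(f,g)(x)=\sup_{t\in E}|T_{m_t}(f,g)(x)|.
\]
In the terminology of \cite{BFO}, for $a>d/2$ the symbol $m$ is \emph{$a$-admissible up to order $1$} if $m\in C^1(\R^{2d})$ and
\begin{equation}\label{admissible}
|m(\xi,\eta)|+|\nabla m(\xi,\eta)|\lesssim(1+|\xi|+|\eta|)^{-a}.
\end{equation}

The model example is the Fourier transform of surface measure on $S^{2d-1}$, $d\ge2$, for which $a=d-\frac12$ and $T_{m_t}$ is the bilinear spherical average. A second example, which falls outside the admissible class, is $m=\hat\mu$, where $\mu$ is normalized surface measure on
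\[
\mathcal I=\{(y,z)\in\R^d\times\R^d:|y|=|z|=|y-z|=1\}.
\]
It gives the maximal triangle average
\[
\mathcal T_E(f,g)(x)=\mathcal A_{\hat\mu,E}(f,g)(x)=\sup_{t\in E}\Big|\int_{\mathcal I}f(x-ty)g(x-tz)\,d\mu(y,z)\Big|.
\]

Maximal operators of linear multipliers with limited decay go back to Rubio de Francia \cite{RdF}. Seeger, Wainger and Wright \cite{SWW} and Duoandikoetxea and Vargas \cite{DV} showed how the Minkowski dimension enters when the dilations are restricted. Lee and Seo \cite{LS} later treated linear multipliers by fractional calculus in $t$, with weights given by the distance to $E$.

In the bilinear setting, multipliers of limited decay were studied by Grafakos, He and Honz\'ik \cite{GHH}. Borges, Foster and Ou \cite{BFO} proved Sobolev smoothing estimates for $\mathcal A_{m,E}$ and $\mathcal T_E$, and derived from them continuity estimates, sparse bounds and multi-scale Lebesgue bounds. Iosevich, Palsson and Pham \cite{IPP} gained half a derivative for $\mathcal T_E$ by means of Fourier integral operators. In both \cite{BFO} and \cite{IPP} the supremum is handled by a Littlewood--Paley decomposition, followed by a covering of $E$ adapted to each piece. Related decompositions are used for the bilinear spherical maximal function in \cite{CSS}.

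\subsection*{Main results of the article}
Our purpose is to give a simpler proof of the following theorem, which is \cite[Theorem 1.1]{BFO}. Here $\jp\xi=(1+|\xi|^2)^{1/2}$ and $\|f\|_{H^{-s}}=\|\jp\cdot^{-s}\hat f\|_2$.

\begin{thm}[Smoothing for admissible multipliers]\label{main}
Suppose that $d\ge1$, that $E\subset[1,2]$ has upper Minkowski dimension $\beta$, and that $m$ is $a$-admissible up to order $1$ with $2a>d+\beta$. If $s_1,s_2\geq0$ and $s_1+s_2<\frac{2a-d-\beta}{2}$, then
\begin{equation}\label{mainbound}
\|\mathcal A_{m,E}(f,g)\|_2\lesssim\|f\|_{H^{-s_1}}\|g\|_{H^{-s_2}}.
\end{equation}
\end{thm}

The idea is to spend the spare decay of $m$ on regularity in $t$. A single scale needs only $s_1+s_2<a-d/2$, so the hypothesis leaves $\theta$ powers of decay unused, for some $\theta>\beta/2$. These make the curve $t\mapsto T_{m_t}(f,g)\in L^2$ H\"older continuous of order $\theta$. The $k$th binary digit of $t\in E$ then contributes an increment of norm $O(2^{-k\theta})$. There are at most about $2^{k\beta}$ such increments, and their supremum costs only the square root of that number. What remains is a convergent geometric series.

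The last step is Kolmogorov's classical chaining argument, in the form with covering numbers found in Pisier \cite{Pisier}; see also \cite{KU}. Dyadic increments and H\"older continuity in the dilation parameter have also replaced differentiation in work on variational and jump inequalities \cite{BMSW,MSZK}. The threshold of $\beta/2$ derivatives in $t$ is explicit in \cite{LS}. Our contribution is the observation that chaining applies to the undecomposed bilinear operator and loses nothing in the Sobolev exponents. The proof of Theorem \ref{main} consists of Lemma \ref{chain} and Proposition \ref{holder}, and it quotes none of these works.

The same lemma applies to triangle averages. The next result is \cite[Theorem 1.3]{IPP}. It contains the triangle estimate of \cite{BFO}, which has $d-4$ in place of $d-3$.

\begin{thm}[Smoothing for triangle averages]\label{triangle}
Suppose that $E\subset[1,2]$ has upper Minkowski dimension $\beta$ and that $d>3+\beta$. If $s_1,s_2\ge0$ and $s_1+s_2<\frac{d-3-\beta}{2}$, then
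\[
\|\mathcal T_E(f,g)\|_2\lesssim\|f\|_{H^{-s_1}}\|g\|_{H^{-s_2}}.
\]
\end{thm}

Our proof of this uses neither Fourier integral operators nor an angular decomposition. Its only outside input is the Fourier decay of the sphere. We do not revisit the sparse and multi-scale consequences drawn in \cite{BFO}.

\subsection*{Outline of the article}
Section \ref{sec:prelim} fixes notation and proves the chaining lemma. Theorem \ref{main} is proved in Subsection \ref{sec:admissible}, and Theorem \ref{triangle} in Subsection \ref{sec:triangle}. Section \ref{sec:necessary} shows that the threshold in Theorem \ref{main} cannot be raised.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Minkowski dimension}
Let $N(E,\delta)$ be the least number of closed intervals of length $\delta$ whose union contains $E$. The upper Minkowski dimension of $E$ is
\[
\beta=\limsup_{\delta\to0}\frac{\log N(E,\delta)}{\log(1/\delta)}\in[0,1].
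\]
Thus $N(E,2^{-k})\lesssim_\gamma 2^{k\gamma}$ for every $\gamma>\beta$ and all $k\geq 0$. Implicit constants may depend on $d$, $m$, $E$ and the exponents, but not on $f$, $g$ or the dilation parameters.

\subsection{Chaining}

\begin{lem}[Supremum of a H\"older curve in $L^2$]\label{chain}
Let $E\subset[1,2]$ have upper Minkowski dimension $\beta$, and let $\theta>\beta/2$. Suppose that $F_t(x)$ is continuous in $(t,x)\in[1,2]\times\R^d$ and that
\begin{equation}\label{curve}
\|F_u\|_2\le A,\qquad\|F_u-F_v\|_2\le A|u-v|^\theta\qquad(u,v\in[1,2]).
\end{equation}
Then $\big\|\sup_{t\in E}|F_t|\big\|_2\lesssim_{E,\theta}A$.
\end{lem}

\begin{proof}
Let $[t]_k=2^{-k}\lfloor2^kt\rfloor$ be $t$ truncated to $k$ binary places, and let $E_k=\{[t]_k:t\in E\}\subset[1,2]$. A closed interval of length $2^{-k}$ produces at most two truncations, so $\#E_k\le2N(E,2^{-k})$. By continuity, we have pointwise in $x$
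\[
F_t=F_{[t]_0}+\sum_{k\ge1}\big(F_{[t]_k}-F_{[t]_{k-1}}\big),\qquad [t]_0\in\{1,2\}.
\]
For $t\in E$, the $k$th term equals $F_u-F_{[u]_{k-1}}$ with $u=[t]_k\in E_k$. Therefore
\[
\sup_{t\in E}|F_t|\le|F_1|+|F_2|+\sum_{k\ge1}\Big(\sum_{u\in E_k}|F_u-F_{[u]_{k-1}}|^2\Big)^{1/2}.
\]
Take $L^2$ norms and use $|u-[u]_{k-1}|\le2^{-k}$ for $u\in E_k$. With $\beta<\gamma<2\theta$, this gives
\[
\Big\|\sup_{t\in E}|F_t|\Big\|_2\le2A+A\sum_{k\ge1}(\#E_k)^{1/2}2^{-k\theta}\lesssim A\sum_{k\ge0}2^{k(\gamma/2-\theta)}\lesssim A.\qedhere
\]
\end{proof}

The lemma will be applied to $F_t=T_{m_t}(f,g)$ with $m$ bounded and continuous. This function is continuous in $(t,x)$ by dominated convergence, since $\hat f,\hat g\in L^1$. So only \eqref{curve} needs to be checked.

\section{Sobolev estimates at \texorpdfstring{$L^2\times L^2\to L^2$}{(2,2,2)}}

\subsection{Admissible multipliers}\label{sec:admissible}

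\begin{prop}[H\"older continuity in the dilation parameter]\label{holder}
Let $m$ satisfy \eqref{admissible}. Let $s_1,s_2\ge0$ and $0<\theta\le1$, with $s_1+s_2+\theta<a-d/2$. Then $F_t=T_{m_t}(f,g)$ satisfies \eqref{curve} with $A\lesssim\|f\|_{H^{-s_1}}\|g\|_{H^{-s_2}}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{holder}]
By the hypothesis on $s_1+s_2$, and because $\beta\le1$, we can choose
\[
\beta/2<\theta<\min\{1,\ a-d/2-s_1-s_2\}.
\]
Apply Proposition \ref{holder} and then Lemma \ref{chain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{holder}]
Put $\rho=1+|\xi|+|\eta|$. For $t\in[1,2]$, \eqref{admissible} gives $|m_t|\lesssim\rho^{-a}$ and $|\partial_tm_t|\lesssim\rho^{1-a}$. By the mean value inequality,
\[
|m_u-m_v|\lesssim\rho^{-a}\min\{1,\rho|u-v|\}\le\rho^{\theta-a}|u-v|^\theta .
\]
Write $a-\theta=s_1+s_2+c$, so that $c>d/2$. Then both $b=m_u$ and $b=(m_u-m_v)/|u-v|^\theta$, $u\neq v$, satisfy
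\[
|b(\xi,\eta)|\lesssim\rho^{\theta-a}\le\jp\xi^{-s_1}\jp\eta^{-s_2-c}.
\]
The Fourier transform of $T_b(f,g)$ at $\zeta$ is $\int b(\zeta-\eta,\eta)\hat f(\zeta-\eta)\hat g(\eta)\,d\eta$, which is dominated by the convolution of $\jp\cdot^{-s_1}|\hat f|$ with $\jp\cdot^{-s_2-c}|\hat g|$. Plancherel's theorem, Young's inequality and Cauchy--Schwarz now give
\[
\|T_b(f,g)\|_2\lesssim\|\jp\cdot^{-s_1}\hat f\|_2\,\|\jp\cdot^{-s_2-c}\hat g\|_1\le\|\jp\cdot^{-c}\|_2\,\|f\|_{H^{-s_1}}\|g\|_{H^{-s_2}}.
\]
Here $\|\jp\cdot^{-c}\|_2<\infty$ because $c>d/2$. The two choices of $b$ give the two inequalities in \eqref{curve}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The last display is a non-endpoint form of the single-scale estimate \cite[Proposition 3.1]{BFO}. To pass from one scale to the supremum, the proof in \cite{BFO} splits both inputs into pieces at frequencies $2^i$ and $2^j$. It covers $E$ at scale $2^{-\max\{i,j\}}$, introduces a smooth cutoff on each interval, and applies the fundamental theorem of calculus to $|T_{m_t}|^2$. It then estimates each piece and its $t$-derivative, and rebuilds the Sobolev norms from a double sum in the two cases $i\le j$ and $i>j$. Above, Lemma \ref{chain} and the inequality $\min\{1,r\}\le r^\theta$ replace all of these steps, and the Sobolev norms are never taken apart.
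\end{rem}

\subsection{Triangle averages}\label{sec:triangle}

Here $d\geq4$. In place of \eqref{admissible} we use an average decay estimate.

\begin{lem}[Mean square decay of $\hat\mu$]\label{meandecay}
For $\xi\in\R^d$, $R\ge1$ and $|\alpha|\le1$,
\[
\int_{|\eta|\le R}|\partial^\alpha\hat\mu(\xi,\eta)|^2\,d\eta\lesssim R\,\jp\xi^{2-d}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{triangle} assuming Lemma \ref{meandecay}]
Let $m=\hat\mu$ and $\kappa=(d-3)/2$, and choose $\beta/2<\theta<\min\{1,\kappa-s_1-s_2\}$. Let $\|\cdot\|_\xi$ denote the $L^2$ norm in $\eta$ over the ball $|\eta|\le|\xi|$. For $t\in[1,2]$, Lemma \ref{meandecay} with $R=2\jp\xi$ and a change of variables give
\[
\|m_t(\xi,\cdot)\|_\xi\lesssim\jp\xi^{-\kappa},\qquad\|\partial_tm_t(\xi,\cdot)\|_\xi\lesssim\jp\xi^{1-\kappa}.
\]
As before, it follows that both $b=m_u$ and $b=(m_u-m_v)/|u-v|^\theta$ satisfy
\[
\|b(\xi,\cdot)\|_\xi\lesssim\jp\xi^{\theta-\kappa}\le\jp\xi^{-s_1-s_2}.
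\]
Let $b'=b\,\mathbf 1_{|\eta|\le|\xi|}$. We use Minkowski's inequality in $\eta$, Plancherel's theorem and Cauchy--Schwarz, as in the single-scale argument of \cite{BFO}:
\begin{align*}
\|T_{b'}(f,g)\|_2&\le\int|\hat g(\eta)|\,\|b'(\cdot,\eta)\hat f\|_2\,d\eta\\
&\le\|g\|_{H^{-s_2}}\Big(\iint_{|\eta|\le|\xi|}\jp\eta^{2s_2}|b(\xi,\eta)|^2|\hat f(\xi)|^2\,d\eta\,d\xi\Big)^{1/2}\lesssim\|f\|_{H^{-s_1}}\|g\|_{H^{-s_2}}.
\end{align*}
The last step uses $\jp\eta\le\jp\xi$. Since $\hat\mu(\xi,\eta)=\hat\mu(\eta,\xi)$, the same bound for $b-b'$ follows on exchanging $(f,s_1)$ and $(g,s_2)$. Thus \eqref{curve} holds, and Lemma \ref{chain} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{meandecay}]
Let $\sigma$ and $\sigma_z$ be the normalized surface measures on $S^{d-1}$ and $S^{d-1}\cap z^\perp$. The group $O(d)$ acts transitively on $\mathcal I$, so $\mu$ is the only invariant probability measure on $\mathcal I$. Hence $\mu$ is the image of $d\sigma_z(\omega)\,d\sigma(z)$ under $(\omega,z)\mapsto(\frac12z+\frac{\sqrt3}2\omega,z)$. For fixed $\xi$ it follows that $\partial^\alpha\hat\mu(\xi,\eta)=\widehat{G\sigma}(\eta)$, where
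\[
G(z)=e^{-\pi i\xi\cdot z}\int p_z(\omega)e^{-\sqrt3\pi i\xi\cdot\omega}\,d\sigma_z(\omega)
\]
and $p_z$ is an affine function with coefficients bounded uniformly in $z$.

The Fourier transform of surface measure on $S^n\subset\R^{n+1}$, together with its gradient, is $O(\jp\cdot^{-n/2})$; see \cite[Chapter VIII, \S3]{Stein}. We use this in $z^\perp$, with $n=d-2$. If $\phi\in(0,\pi)$ is the angle between $z$ and $\xi$ (or a fixed axis, when $\xi=0$), we obtain
\[
|G(z)|^2\lesssim(1+|\xi|\sin\phi)^{2-d}\le\jp\xi^{2-d}(\sin\phi)^{2-d}.
\]
Under $\sigma$ the angle $\phi$ has density $c_d(\sin\phi)^{d-2}$, so $\|G\|_{L^2(\sigma)}^2\lesssim\jp\xi^{2-d}$.

It remains to apply the classical trace inequality of Agmon and H\"ormander \cite{AH}, whose proof here is short. Since $\int e^{-\pi R^2|z-z'|^2}d\sigma(z')\lesssim R^{1-d}$, Schur's test gives
\begin{align*}
\int_{|\eta|\le R}|\widehat{G\sigma}|^2\,d\eta&\lesssim\int|\widehat{G\sigma}(\eta)|^2e^{-\pi|\eta|^2/R^2}\,d\eta\\
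&=R^d\iint G(z)\overline{G(z')}e^{-\pi R^2|z-z'|^2}\,d\sigma(z)\,d\sigma(z')\lesssim R\,\|G\|_{L^2(\sigma)}^2.\qedhere
\end{align*}
\end{proof}

\section{A necessary condition for Sobolev smoothing}\label{sec:necessary}

A focusing example shows that, for every $E$, Theorem \ref{main} is sharp up to the endpoint within the admissible class.

\begin{prop}[Optimality of the threshold]
Let $a>d/2$, let $e\in\R^d$ be a unit vector, and consider the $a$-admissible symbol
\[
m(\xi,\eta)=e^{-2\pi ie\cdot(\xi+\eta)}(1+|\xi|^2+|\eta|^2)^{-a/2}.
\]
If $E\subset[1,2]$ has upper Minkowski dimension $\beta$ and \eqref{mainbound} holds, then $s_1+s_2\le\frac{2a-d-\beta}2$.
\end{prop}

\begin{proof}
Take a smooth nonzero $\psi\ge0$ supported in $1\le|\xi|\le2$, and let $\hat f=\hat g=\psi(\cdot/R)$ with $R\geq1$. The right side of \eqref{mainbound} is comparable to $R^{d-s_1-s_2}$.

If $t\in E$ and $|x-te|\le(100R)^{-1}$, then the phase $2\pi(x-te)\cdot(\xi+\eta)$ has absolute value at most $\pi/3$ on the support of the integrand. Hence $\operatorname{Re}T_{m_t}(f,g)(x)\gtrsim R^{2d-a}$. A maximal $(2R)^{-1}$-separated subset of $E$ has at least $N(E,R^{-1})$ points, and the corresponding balls of points $x$ are disjoint. So \eqref{mainbound} forces
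\[
R^{2d-a}\big(N(E,R^{-1})R^{-d}\big)^{1/2}\lesssim R^{d-s_1-s_2}.
\]
That is, $N(E,R^{-1})\lesssim R^{2a-d-2(s_1+s_2)}$. Letting $R\to\infty$ gives $\beta\le2a-d-2(s_1+s_2)$.
\end{proof}

\end{document}
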